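\documentclass[a4paper,12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.2cm]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{A short proof of uniform convergence for granular media}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bolley, Gentil and Guillin showed that solutions of the unconfined granular media equation approach equilibrium in Wasserstein distance at a uniform exponential rate, when the interaction potential is convex, and uniformly convex outside a ball. We give a short proof of their theorem. It compares the free energy at the ends and at the midpoint of an optimal coupling, and needs no estimate on a transport map. All it uses about the steady state is that it minimizes the free energy and has unbounded support.
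\end{abstract}

\section*{Introduction}

This note is about the large time behaviour of probability measures $\mu_t$ on $\R^n$ solving
\begin{equation}\label{eq:pde}
\partial_t\mu_t=\Delta\mu_t+\nabla\cdot\big(\mu_t\,\nabla W*\mu_t\big),\qquad t>0,
\end{equation}
where $W$ is even and convex. The model case is $W(x)=|x|^3$, which describes the velocities in a heated granular gas~\cite{BCCP}. Its Hessian vanishes at the origin, so the interaction does little to contract two particles which are already close.

For such potentials, Carrillo, McCann and Villani~\cite{CMV03,CMV06} and Cattiaux, Guillin and Malrieu~\cite{CGM} found rates which are either polynomial, or exponential with an exponent depending on the initial datum. Bolley, Gentil and Guillin~\cite[Th.~2.1]{BGG13} removed this dependence. They differentiate the Wasserstein distance between two solutions and integrate by parts in a weak sense. Distant pairs of particles are then controlled by the interaction. Close pairs are controlled by the diffusion, through a matrix inequality for the Hessian of the Brenier potential, which is integrated along segments against the stationary density. We know of no other proof of their statement. Among later works, \cite{DEGS} proves contraction in the $W_1$ distance, up to a prefactor, for small bounded perturbations of a linear force, and~\cite{Mus} proves HWI inequalities for non convex confinements, with constants depending on the tails of both measures.

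\medskip

We show that the interaction controls the close pairs as well. Two close particles can both be compared with a third one far from them, and the steady state always offers such a particle with probability bounded below. The estimate on the diffusion term, which is the main work in~\cite{BGG13}, can then be dropped.

Passing through a third point is not a new idea. It goes back to the treatment of degenerate convexity in~\cite[Th.~2.4]{CMV03}, and Baranger and Mouhot~\cite{BM} developed it for collision operators. It is also classical to derive a transportation inequality from displacement convexity, see~\cite{OV,CMV03,CGH}. What we add is that the third point is needed at \emph{only one end} of the transport. Taking this end to be the steady state gives a constant which does not depend on the solution.

\smallskip

Section~\ref{sec:flow} sets the framework and states the two classical results on which we rely. The theorem is proved in Section~\ref{sec:main}, and the steady state is constructed in the Appendix.

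\section{Gradient flow structure}\label{sec:flow}

We write $P_2(\R^n)$ for the probability measures with finite second moment, and $m(\mu)=\int x\,d\mu$ for the center of mass. The Wasserstein distance is given by
$$
W_2^2(\mu,\nu)=\min\E|Y-X|^2,
$$
the minimum being over random pairs $(X,Y)$ with $X$ of law $\mu$ and $Y$ of law $\nu$. A pair achieving it is called an optimal coupling.

The standing assumptions and the notion of solution are those of~\cite{BGG13}. The potential $W$ is $\mathcal C^2$, even and convex, and $W(x+y)\le A(1+W(x)+W(y))$ for a constant $A$ and all $x,y$. This last condition serves only for the first result quoted below. Adding a constant to $W$ does not affect the evolution, so we take $W(0)=0$, and then $W\ge0$. The free energy is
$$
F(\mu)=H(\mu)+\frac12\iint W(x-y)\,d\mu(x)\,d\mu(y),\qquad H(\mu)=\int\mu\log\mu\,dx,
$$
with $H(\mu)=+\infty$ if $\mu$ has no density. Both $H$ and $F$ are invariant under translations and map $P_2(\R^n)$ into $\R\cup\{+\infty\}$, see~\eqref{eq:relent}. We use the following two results.

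\begin{itemize}
\item \emph{Definition of solutions} (\cite[Th.~11.2.8]{AGS}). From each $\mu_0\in P_2(\R^n)$ there starts a unique curve $(\mu_t)_{t\ge0}$ in $P_2(\R^n)$, continuous for $t\ge0$ and locally Lipschitz for $t>0$, such that
\begin{equation}\label{eq:evi}
\frac12\frac{d}{dt}W_2^2(\mu_t,\sigma)\le F(\sigma)-F(\mu_t)\qquad\text{for a.e. }t>0
\end{equation}
whenever $F(\sigma)<\infty$. It satisfies~\eqref{eq:pde} in the sense of distributions. A \emph{solution} means such a curve, and a \emph{stationary solution} means a constant one.

\item \emph{Displacement convexity of the entropy} (McCann~\cite{McC}, see also~\cite[Prop.~9.3.9]{AGS}). If $(X,Y)$ is an optimal coupling of $\mu,\nu\in P_2(\R^n)$, both of finite entropy, and $\rho$ is the law of $(X+Y)/2$, then
\begin{equation}\label{eq:mccann}
2H(\rho)\le H(\mu)+H(\nu).
\end{equation}
\end{itemize}

Neither result contains a rate, and both are also used in~\cite{BGG13}. The first one has the following standard consequences.

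\begin{proposition}\label{prop:flow}
Assume that $F$ attains its minimum on $P_2(\R^n)$. Then every minimizer is a stationary solution, and every solution has a constant center of mass.
\end{proposition}

\begin{proof}
If $\sigma$ is a minimizer, then~\eqref{eq:evi} gives $W_2^2(\mu_t,\sigma)\le W_2^2(\mu_0,\sigma)$ for every solution. The choice $\mu_0=\sigma$ proves the first claim. The translate $\sigma^a$ of $\sigma$ by $a\in\R^n$ is a minimizer too, and expanding the square gives
$$
W_2^2(\mu,\sigma^a)=W_2^2(\mu,\sigma)-2a\cdot\big(m(\mu)-m(\sigma)\big)+|a|^2 .
$$
Therefore $2a\cdot(m(\mu_0)-m(\mu_t))\le W_2^2(\mu_0,\sigma)$ for every $a$, which forces $m(\mu_t)=m(\mu_0)$.
\end{proof}

\section{Convergence driven by distant pairs}\label{sec:main}

From now on we assume in addition that, for some $K,R>0$,
\begin{equation}\label{eq:hyp}
\nabla^2W(x)\ge K\qquad\text{whenever }|x|\ge R .
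\end{equation}
We measure the spread of a probability measure $\mu$ by
$$
\delta(\mu)=\inf_{x\in\R^n}\mu\big(\{z:\ |z-x|\ge4R\}\big)\in[0,1].
$$

\begin{theorem}[{\cite[Th.~2.1]{BGG13}}]\label{thm:main}
Under~\eqref{eq:hyp}, each $m\in\R^n$ is the center of mass of exactly one stationary solution $\mu_\infty^m\in P_2(\R^n)$ of~\eqref{eq:pde}. The constant $C=K\delta(\mu_\infty^0)/160$ is positive, and every solution with $m(\mu_0)=m$ satisfies
$$
W_2(\mu_t,\mu_\infty^m)\le e^{-Ct}\,W_2(\mu_0,\mu_\infty^m),\qquad t\ge0 .
$$
\end{theorem}

\begin{proof}
By Proposition~\ref{prop:min}, $F$ has a minimizer with $\delta>0$. Let $\mu_\infty^m$ be its translate with center of mass $m$, which is a minimizer with the same $\delta$. By Proposition~\ref{prop:flow} it is stationary, and $m(\mu_t)=m$ for all $t$. Hence~\eqref{eq:evi} and Proposition~\ref{prop:tal} below give
$$
\frac12\frac{d}{dt}W_2^2(\mu_t,\mu_\infty^m)\le F(\mu_\infty^m)-F(\mu_t)\le-C\,W_2^2(\mu_t,\mu_\infty^m)
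$$
for a.e.\ $t>0$. So $e^{2Ct}W_2^2(\mu_t,\mu_\infty^m)$ is nonincreasing for $t>0$, and up to $t=0$ by continuity. This is the announced bound. Applied to a stationary solution with center of mass $m$, it shows that this solution is $\mu_\infty^m$.
\end{proof}

\begin{proposition}\label{prop:tal}
Let $\mu$ minimize $F$ on $P_2(\R^n)$. Then every $\nu\in P_2(\R^n)$ with $m(\nu)=m(\mu)$ satisfies
$$
F(\nu)-F(\mu)\ge\frac{K\delta(\mu)}{160}\,W_2^2(\mu,\nu).
$$
\end{proposition}

Hypothesis~\eqref{eq:hyp} enters only through the next lemma, a midpoint version of~\cite[Lem.~5.1]{BGG12}. It matters that nothing is required of $b$.

\begin{lemma}\label{lem:mid}
For all $a,b\in\R^n$,
$$
W(a)+W(b)-2W\Big(\frac{a+b}2\Big)\ge\frac K{32}\,|b-a|^2\,\one_{|a|\ge2R}.
$$
\end{lemma}

\begin{proof}
With $h=b-a$, Taylor's formula writes the left-hand side as
$$
\int_0^1\min(s,1-s)\;\nabla^2W(a+sh)h\cdot h\;ds,
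$$
where the integrand is nonnegative. Suppose that $|a+sh|<R$ and $|a+s'h|<R$ for some $s\in[0,\frac14]$ and $s'\in[\frac34,1]$. Then $|h|/2<2R$, so $|a|<R+|h|/4<2R$. Consequently, if $|a|\ge2R$, then $\nabla^2W(a+sh)\ge K$ on the whole of one of these two intervals. The weight $\min(s,1-s)$ has integral $1/32$ on each of them.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:tal}]
We may assume $F(\nu)<\infty$, so that $\mu$ and $\nu$ have finite entropy and finite interaction energy. Take an optimal coupling $(X,Y)$ of $\mu$ and $\nu$, and let $Z=Y-X$. Let $(X',Y',Z')$ and $(X'',Y'',Z'')$ be two further independent copies of $(X,Y,Z)$, and set
$$
I_{\rm far}=\E\big[|Z-Z'|^2\,\one_{|X-X'|\ge2R}\big],\qquad
I_{\rm near}=\E\big[|Z-Z'|^2\,\one_{|X-X'|<2R}\big].
$$

{\bf 1.} \emph{Distant pairs.} Let $\rho$ be the law of $(X+Y)/2$. We use in turn that $F(\rho)\ge F(\mu)$, then~\eqref{eq:mccann}, then Lemma~\ref{lem:mid} with $a=X-X'$ and $b=Y-Y'$, for which $b-a=Z-Z'$:
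$$
F(\nu)-F(\mu)\ge F(\mu)+F(\nu)-2F(\rho)
\ge\frac12\,\E\Big[W(a)+W(b)-2W\Big(\frac{a+b}2\Big)\Big]
\ge\frac K{64}\,I_{\rm far}.
$$

{\bf 2.} \emph{Close pairs.} Consider the event
$$
B=\{|X-X'|<2R,\ \ |X-X''|\ge4R\}.
$$
Given the first two copies, the second condition holds with probability at least $\delta(\mu)$. On $B$, both $|X-X''|$ and $|X'-X''|$ are at least $2R$. Thus
$$
\delta(\mu)\,I_{\rm near}\le\E\big[|Z-Z'|^2\one_B\big]
\le2\,\E\big[|Z-Z''|^2\one_B\big]+2\,\E\big[|Z'-Z''|^2\one_B\big]\le4\,I_{\rm far}.
$$

{\bf 3.} \emph{Conclusion.} The centers of mass agree, so $\E Z=0$ and $I_{\rm far}+I_{\rm near}=2\,\E|Z|^2=2W_2^2(\mu,\nu)$. By Step~2 and $\delta(\mu)\le1$,
\begin{equation}\label{eq:far}
2\,\delta(\mu)\,W_2^2(\mu,\nu)\le5\,I_{\rm far}.
\end{equation}
Inserting this in Step~1 proves the proposition.
\end{proof}

\begin{remark}
Steps~2 and~3 do not use that $\mu$ is a minimizer. Moreover, the proof of Lemma~\ref{lem:mid} without the weight gives $(\nabla W(b)-\nabla W(a))\cdot(b-a)\ge\frac K4|b-a|^2\one_{|a|\ge2R}$. So, with $a$ and $b$ as in Step~1, inequality~\eqref{eq:far} yields
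$$
\frac12\,\E\big[(\nabla W(b)-\nabla W(a))\cdot(b-a)\big]\ge\frac{K\delta(\mu)}{20}\,W_2^2(\mu,\nu)
$$
for any $\mu,\nu\in P_2(\R^n)$ with the same center of mass. The left-hand side is the interaction part of the dissipation $J_{0,W}(\nu|\mu)$ of~\cite{BGG13}. The functional inequality of~\cite[Prop.~2.2]{BGG13} therefore remains true without its diffusion term, with a different constant, for every $\mu$ with $\delta(\mu)>0$.
\end{remark}

\begin{remark}
In both proofs the rate is expressed through the steady state: through an upper bound on its density in~\cite{BGG13}, and through $\delta(\mu_\infty^0)$ here. We do not claim a better numerical value, and ours can be the smaller one when $R$ is large.
\end{remark}

\appendix
\section{Minimizers of the free energy}

Existence follows from the usual compactness argument, as in~\cite{McC,BGG13}. We do not need the Euler--Lagrange equation.

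\begin{proposition}\label{prop:min}
Under~\eqref{eq:hyp}, $F$ attains its minimum on $P_2(\R^n)$, and every minimizer $\mu$ satisfies $\delta(\mu)>0$.
\end{proposition}

\begin{proof}
{\bf 1.} \emph{Existence.} Let $\gamma$ be the probability measure with density $c\,e^{-|x|}$. For $\mu\in P_2(\R^n)$,
\begin{equation}\label{eq:relent}
H(\mu)=H(\mu|\gamma)-\int|x|\,d\mu+\log c,
\end{equation}
where the relative entropy $H(\cdot|\gamma)$ is nonnegative and lower semicontinuous for narrow convergence~\cite[Sec.~9.4]{AGS}. Lemma~\ref{lem:mid} with $b=-a$ gives $W(a)\ge\frac K{16}(|a|^2-4R^2)$ for all $a$. If $m(\mu)=0$ and $M=\int|x|^2d\mu$, it follows that
$$
F(\mu)\ge\frac K{16}\,M-\sqrt M+\log c-\frac{KR^2}8 .
$$
Now $F$ is finite at the uniform measure on a cube, and is translation invariant. So it has a centered minimizing sequence $(\mu_k)$, whose second moments are bounded by the last inequality. A subsequence converges narrowly to some $\mu\in P_2(\R^n)$, and along it $\int|x|\,d\mu_k\to\int|x|\,d\mu$ by uniform integrability. The interaction energy is narrowly lower semicontinuous, because $W$ is continuous and nonnegative. With~\eqref{eq:relent} this gives $F(\mu)\le\inf F$.

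\smallskip

{\bf 2.} \emph{Spread.} Suppose that a minimizer $\mu$ has bounded support, and let $\mu'$ be a translate of $\mu$ whose support is disjoint from that of $\mu$. For $0<\varepsilon<1$, the mixture $\sigma_\varepsilon=(1-\varepsilon)\mu+\varepsilon\mu'$ has entropy
$$
H(\sigma_\varepsilon)=H(\mu)+\varepsilon\log\varepsilon+(1-\varepsilon)\log(1-\varepsilon).
$$
Its interaction energy is a polynomial in $\varepsilon$, with finite coefficients since $W$ is locally bounded. Hence $F(\sigma_\varepsilon)=F(\mu)+\varepsilon\log\varepsilon+O(\varepsilon)<F(\mu)$ for small $\varepsilon$, a contradiction.

The support of $\mu$ thus contains two points more than $8R+2$ apart. The unit balls around them have positive mass, and no ball of radius $4R$ meets both. So $\delta(\mu)$ is at least the smaller of these two masses.
\end{proof}

{\footnotesize
\begin{thebibliography}{99}

\bibitem{AGS}
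L.~Ambrosio, N.~Gigli, and G.~Savar\'e.
\emph{Gradient flows in metric spaces and in the space of probability measures}.
Second edition, Birkh\"auser, Basel, 2008.

\bibitem{BM}
C.~Baranger and C.~Mouhot.
Explicit spectral gap estimates for the linearized Boltzmann and Landau operators with hard potentials.
\emph{Rev. Mat. Iberoam.}, 21(3):819--841, 2005.

\bibitem{BCCP}
D.~Benedetto, E.~Caglioti, J.~A. Carrillo, and M.~Pulvirenti.
A non-Maxwellian steady distribution for one-dimensional granular media.
\emph{J. Stat. Phys.}, 91:979--990, 1998.

\bibitem{BGG12}
F.~Bolley, I.~Gentil, and A.~Guillin.
Convergence to equilibrium in Wasserstein distance for Fokker--Planck equations.
\emph{J. Funct. Anal.}, 263(8):2430--2457, 2012. Lemma numbered as quoted in~\cite{BGG13}.

\bibitem{BGG13}
F.~Bolley, I.~Gentil, and A.~Guillin.
Uniform convergence to equilibrium for granular media.
\emph{Arch. Ration. Mech. Anal.}, 208(2):429--445, 2013. Statements numbered as in arXiv:1204.4138.

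\bibitem{CMV03}
J.~A. Carrillo, R.~J. McCann, and C.~Villani.
Kinetic equilibration rates for granular media and related equations: entropy dissipation and mass transportation estimates.
\emph{Rev. Mat. Iberoam.}, 19(3):971--1018, 2003.

\bibitem{CMV06}
J.~A. Carrillo, R.~J. McCann, and C.~Villani.
Contractions in the 2-Wasserstein length space and thermalization of granular media.
\emph{Arch. Ration. Mech. Anal.}, 179:217--263, 2006.

\bibitem{CGM}
P.~Cattiaux, A.~Guillin, and F.~Malrieu.
Probabilistic approach for granular media equations in the non uniformly convex case.
\emph{Probab. Theory Related Fields}, 140:19--40, 2008.

\bibitem{CGH}
D.~Cordero-Erausquin, W.~Gangbo, and C.~Houdr\'e.
Inequalities for generalized entropy and optimal transportation.
In \emph{Recent advances in the theory and applications of mass transport}, Contemp. Math. 353, AMS, Providence, 2004.

\bibitem{DEGS}
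A.~Durmus, A.~Eberle, A.~Guillin, and K.~Schuh.
Sticky nonlinear SDEs and convergence of McKean--Vlasov equations without confinement.
arXiv:2201.07652, 2022.

\bibitem{McC}
R.~J. McCann.
A convexity principle for interacting gases.
\emph{Adv. Math.}, 128:153--179, 1997.

\bibitem{Mus}
S.~Mustapha.
Trend to equilibrium for granular media equations under non-convex potential and application to log gases.
arXiv:2011.08547, 2020.

\bibitem{OV}
F.~Otto and C.~Villani.
Generalization of an inequality by Talagrand and links with the logarithmic Sobolev inequality.
\emph{J. Funct. Anal.}, 173(2):361--400, 2000.

\end{thebibliography}
}

\end{document}
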